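\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,parskip}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Div}{\mathcal{D}}
\newcommand{\Fan}{\mathscr{F}}
\newcommand{\Col}{\mathcal{F}}
\newcommand{\Cone}{\mathcal{C}}
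\newcommand{\hP}{\widehat{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Colored fans for non-reductive groups, beyond the Levi-spherical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27, 14M17, 14L30}

\begin{abstract}
Pezzini has classified by colored fans the equivariant embeddings of a homogeneous space of a connected linear algebraic group, provided that the space is spherical under a Levi subgroup. We replace this hypothesis by the weakest possible one. Colored fans classify the embeddings whenever all of them have finitely many orbits, and in every other case there are uncountably many embeddings. A condition on the Lie algebra of a stabilizer tells the two cases apart.

We also compute the full colored fan of an embedding from its classifying fan, answering two questions of Pezzini's.
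\end{abstract}

\maketitle

\section{Introduction}

The theory of Luna and Vust~\cite{LV83}, in the form given to it by Knop~\cite{Kn91}, describes the embeddings of a spherical homogeneous space of a reductive group by colored fans. For reductive groups sphericity is exactly the right hypothesis: by a theorem of Akhiezer's~\cite{Ak85}, any other homogeneous space has an embedding with infinitely many orbits.

Now let $P$ be any connected linear algebraic group over $\CC$, with Levi subgroup $G$, and let $Y$ be a homogeneous space of $P$. Pezzini~\cite{Pe26}, building on~\cite{Pe17}, proved that if $Y$ is $G$-spherical then its $P$-embeddings are classified by {\em colored $P$-fans}. Here sphericity is no longer the right hypothesis. It excludes $\CC^n$ under the group of Euclidean motions, and the spaces $G/\ker\psi$ under $G\times\CC$, where $\psi$ is a Whittaker character. Yet these will turn out to have a purely combinatorial embedding theory. On the other hand it is not enough to ask that a Borel subgroup of $P$ have an open orbit, because embeddings of vector groups have moduli~\cite{HT99}.

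In this paper we find the exact range of the classification. Our main result, Theorem~\ref{thm:main}, applies to every $Y$. It states that if all embeddings of $Y$ have finitely many orbits then they are classified by colored fans. Otherwise there are uncountably many embeddings, and no classification by finite rational data exists. The first case occurs if and only if, for some $y\in Y$, the subspace
\[
(\fb+\fp_y)^\perp\subseteq\fp^*
\]
is zero or is spanned by a $G$-semistable vector. Here $\fb$ is a Borel subalgebra of $\fg$, so the subspace is zero precisely in the situation of~\cite{Pe26}. For $P=G$ the criterion gives back Akhiezer's theorem. For $Y=P$ it gives the groups $(\CC^*)^n$ and $(\CC^*)^n\times\CC$ found by Popov~\cite{Po17}.

The reason behind the classification is a hidden symmetry. In all new cases we construct an action of $\CC^*$ on $Y$ which commutes with $G$, extends to every $P$-embedding, and makes $Y$ spherical under $G\times\CC^*$. Pezzini's theorem then applies to the group generated by $P$ and $\CC^*$. In general this action cannot be chosen to normalize $P$ (Example~\ref{ex:notnormal}), so it does not come from automorphisms of $P$.

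The criterion is derived from the finiteness of orbits in Section~\ref{s:finite}. The symmetry is constructed in Section~\ref{s:field}, as a function on the cotangent bundle. We use there the Galois covering of the cotangent bundle introduced by Knop~\cite{Kn94}. The new ingredient is an analysis of its divisors through the Poisson bracket.

In Section~\ref{s:fan} we turn to the problems raised in~\cite[Remark~4.17]{Pe26}: to recover combinatorially the colored fan of an embedding from its colored $P$-fan, and to recognize the colored fans of $P$-embeddings. Both are solved by a retraction of the $G$-valuation cone onto the $P$-valuation cone.

\section{Notations and basic facts}\label{s:notations}

We work over $\CC$. Varieties are irreducible, and Lie algebras are denoted by fraktur letters. Throughout, $P$ is a connected linear algebraic group with unipotent radical $P^u$ and Levi subgroup $G$, and $B$ is a Borel subgroup of $G$. We fix an arbitrary homogeneous space $Y$ of $P$. Its {\em complexity} is the transcendence degree of $\CC(Y)^B$. If the complexity is $1$ then $\CC(Y)^B=\CC(u)$ for some $u$, by L\"uroth's theorem.

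A {\em $P$-embedding} is a normal $P$-variety $X$ containing $Y$ as an open orbit. Isomorphisms of embeddings are the identity on $Y$. The prime divisors of $X$ contained in $X\smallsetminus Y$ are its {\em boundary divisors}. Every $P$-embedding is open in a complete one~\cite{Su74}. Every $P$-stable proper closed subvariety of $X$ is the center of a $P$-invariant valuation, namely that of a boundary divisor of its normalized blow-up.

Valuations are discrete, $\QQ$-valued and trivial on $\CC$. We denote by $\OO_w$ and $\fm_w$ the ring and the ideal of a valuation $w$. We say that $w$ {\em lies over} $x\in\CC$ if $w(u-x)>0$, and over $\infty$ if $w(u)<0$. A $G$-invariant valuation is determined by its values on $B$-eigenfunctions, in any complexity~\cite[Section~19]{Ti11}.

If $w$ is the valuation of a prime divisor on a normal variety, $\Omega_w^{\log}$ denotes the free $\OO_w$-module of $1$-forms with at most a logarithmic pole along it. It contains each $d\log f$, with residue $w(f)$. A form with non-zero residue is not in $\fm_w\Omega_w^{\log}$, and neither is $du$ if $w$ is trivial on $\CC(u)$.

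\begin{lemma}\label{lemma:basic}
Let $R$ be a connected linear algebraic group acting on $Y$, and let $v$ be an $R$-invariant valuation of $\CC(Y)$.
\begin{enumerate}
\item If $s\neq0$ is a section of an $R$-linearized line bundle on $Y$, then $v(gs/s)=0$ for all $g\in R$. Hence $v(s'/s)\geq0$ for all $s'$ in the $R$-module generated by $s$.
\item We have $v(\eta f)\geq v(f)$ for all $\eta\in\mathfrak r$ and $f\in\CC(Y)$.
\item Let $X$ be a complete normal variety containing $Y$ as an open subset. If all prime divisors of $X$ contained in $X\smallsetminus Y$ have $R$-invariant valuations, then the action of $R$ extends to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $g\mapsto v(gs/s)$ is a homomorphism $R\to\QQ$. It takes finitely many values, because $s$ generates a finite-dimensional module, so it is zero. For (2), write $f=s_1/s_2$ with sections of a linearized line bundle, and use $\eta f/f=\eta s_1/s_1-\eta s_2/s_2$.

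In (3), the vector fields of $\mathfrak r$ extend to $X$ by (2) and normality. The algebraic group $\Aut^\circ(X)$ has as Lie algebra the vector fields on $X$, see~\cite{MO67}. Consider the stabilizer in $R\times\Aut^\circ(X)$ of the graph of $Y\hookrightarrow X$. Its projection to $R$ is injective, and is surjective on Lie algebras. So it is an isomorphism.
\end{proof}

Suppose for the rest of this section that $Y$ is $G$-spherical. We use the language of~\cite{Kn91}. The space $N(Y)$ is the rational dual of the weight lattice of $\CC(Y)^{(B)}$. The map $\rho$ sends valuations and $B$-stable prime divisors to $N(Y)$, and $\Delta$ is the set of colors. The cones $V_P\subseteq V_G\subseteq N(Y)$ consist of the $P$-invariant and the $G$-invariant valuations; for $V_P$ see~\cite[Corollary~4.10]{Pe26}. For a $G$-orbit $W$ of an embedding $X$, the cone $\Cone_W$ is generated by the images of the $B$-stable prime divisors containing $W$, and $\Col_W$ is the set of colors among them. The pairs $(\Cone_W,\Col_W)$ form the colored fan $\Fan(X)$. An element of $V_G$ has center $\overline W$ if and only if it lies in the relative interior $\Cone_W^\circ$.

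Following~\cite{Pe26}, call a colored cone $(\Cone,\Col)$ {\em $P$-invariant} if $\Cone^\circ$ meets $V_P$, and $\Cone$ is generated by $\rho(\Col)$, the images of some $G$-stable prime divisors of $Y$, and finitely many points of $V_P$. A {\em colored $P$-fan} is a finite non-empty collection of such cones, closed under taking $P$-invariant colored faces, whose relative interiors do not overlap inside $V_G$. The $P$-invariant members of a colored fan $\Fan$ form a collection denoted by $\Fan^\uparrow$.

\begin{theorem}[{\cite[Proposition~4.12 and Theorem~4.15]{Pe26}}]\label{thm:pezzini}
If $Y$ is $G$-spherical, then $X\mapsto\Fan(X)^\uparrow$ is a bijection from the isomorphism classes of $P$-embeddings of $Y$ to the strictly convex colored $P$-fans. The members of $\Fan(X)^\uparrow$ are the colored cones of the $G$-orbits with $P$-stable closure.
\end{theorem}

\section{Embeddings with finitely many orbits}\label{s:finite}

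A vector $\mu\in\fp^*$ is {\em $G$-semistable} if $0\notin\overline{G\mu}$. Equivalently, some homogeneous element of $S(\fp)^G$ of positive degree is non-zero at $\mu$.

\begin{lemma}\label{lemma:divisor}
Suppose $Y$ is not $G$-spherical. Then it has a smooth projective $P$-embedding $X$ with a smooth boundary divisor $X_\infty$ such that $P^u$ acts trivially on the total space of the normal bundle of $X_\infty$. If the complexity of $Y$ is at least $2$, we may also require that $X_\infty$ have infinitely many $P$-orbits.
\end{lemma}
\begin{proof}
Start from any smooth projective $P$-embedding, which exists by equivariant resolution. A closed orbit $Z$ is a flag variety of $G$ with trivial action of $P^u$, so $Z\neq Y$. Suppose $Z$ lies on $k\geq0$ smooth boundary divisors that are transversal along $Z$. If $\codim Z>k$, blow up $Z$. The strict transforms and the exceptional divisor are $k+1$ smooth boundary divisors with non-empty transversal intersection, and this intersection contains a closed orbit. After finitely many steps we have $\codim Z=k$.

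The normal bundle $\mathcal V$ of $Z$ is now a sum of $k$ linearized line bundles, so $P^u$ acts trivially on it. Let $X$ be the blow-up along $Z$ and let $X_\infty=\PP(\mathcal V)$. This proves the first assertion.

Write $Z=G/Q$, and let $\chi_1,\ldots,\chi_k$ be the characters of $Q$ on the fiber of $\mathcal V$. The complexity of $\mathcal V$ is the rank of the lattice of relations among the $\chi_i$. It is at least the complexity of $Y$, by semicontinuity of the dimension of $B$-orbits in the deformation to the normal cone. If it is at least $2$, there is a non-trivial relation $\sum m_i\chi_i=0$ with $\sum m_i=0$. The corresponding monomial is a non-constant $P$-invariant rational function on $\PP(\mathcal V)$.
\end{proof}

The next lemma is an analogue of the fact that a polynomial satisfies Malgrange's condition at a general value.

\begin{lemma}\label{lemma:malgrange}
Suppose all $P$-embeddings of $Y$ have finitely many orbits. Let $u\in\CC(Y)$ be non-constant and let $w$ be a divisorial valuation of $\CC(Y)$ that is trivial on $\CC(u)$. Then $w(\eta u)\leq0$ for some $\eta\in\fp$.
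\end{lemma}
\begin{proof}
Take a smooth $P$-embedding $X$ on which $w$ has a center. The generic point $z$ of the center lies in an orbit $Z$. If $\codim Z\geq2$, remove $\overline Z\smallsetminus Z$ and blow up $Z$. This lowers the order along $w$ of a generator of the canonical sheaf at $z$, which is a non-negative integer. So we may assume $\codim Z\leq1$ and $X=Y\cup Z$. Let $\Theta$ be the sheaf of vector fields on $X$ tangent to $Z$.

It suffices to find a derivation $\partial$ of $\CC(Y)$ with $\partial u=1$ that is an $\OO_w$-linear combination of elements of $\fp$. Every element of the dual of $\Omega_w^{\log}$ is a derivation lying in $\OO_w\otimes\Theta_z$, since logarithmic forms pull back to logarithmic forms. Some element of this dual takes the value $1$ on $du$. So we are done if $\fp$ generates $\Theta$.

Otherwise $Z$ is a divisor, with ideal sheaf $\mathcal I$, and its isotropy groups act on the normal lines by characters of finite order, say $m$. Then $\mathcal I^m/\mathcal I^{m+1}$ has a nowhere vanishing $P$-invariant section. Lift it to a generator $f$ of $\mathcal I_z^m$, so that $\eta f/f\in\mathcal I_z$ for all $\eta\in\fp$. The module $\Theta_z$ has a basis $\eta_1,\ldots,\eta_{n-1},\epsilon$, where $\eta_i\in\fp$ and $\epsilon f=f$. Define a logarithmic form $\omega$ by $\omega(\eta_i)=0$ and $\omega(\epsilon)=1$. Then $\omega\equiv d\log f$ modulo $\mathcal I_z$, so $\omega$ has residue $w(f)\neq0$ along $w$.

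The form $du$ has residue zero and is non-zero modulo $\fm_w$. Thus $\omega$ and $du$ are part of a basis of $\Omega_w^{\log}$. Choose $\partial$ in the dual with $\omega(\partial)=0$ and $\partial u=1$. It lies in $\sum\OO_w\eta_i$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose all $P$-embeddings of $Y$ have finitely many orbits. Then, for some $y\in Y$, the space $(\fb+\fp_y)^\perp$ is zero or is spanned by a $G$-semistable vector.
\end{proposition}
\begin{proof}
The case of complexity $0$ is clear, so by Lemma~\ref{lemma:divisor} we may assume $\CC(Y)^B=\CC(u)$. For general $y$, the space $(\fb+\fp_y)^\perp$ is spanned by $\mu(y)\colon\eta\mapsto(\eta u)(y)$. The rational map $\mu$ is $B$-equivariant.

Suppose none of these vectors is semistable. Since $\overline{G\mu(y)}=G\,\overline{B\mu(y)}$, we get $0\in\overline{\mu(By)}$. So the closure of the image of $(u,\mu)\colon Y\dashrightarrow\CC\times\fp^*$ contains the line $\CC\times\{0\}$. Take a model of $\CC(Y)$ that is proper over this closure, blow up the inverse image of the line, and normalize. Some prime divisor dominates the line. Its valuation is trivial on $\CC(u)$ and positive on all $\eta u$, contradicting Lemma~\ref{lemma:malgrange}.
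\end{proof}

\section{An invariant vector field}\label{s:field}

This section concerns only the reductive group $G$. We assume the following.
\begin{enumerate}
\item[(H1)] $X$ is a smooth quasi-affine $G$-variety with $\CC(X)^B=\CC(u)$, and $u$ has a pole along a smooth $G$-stable prime divisor $X_\infty$.
\item[(H2)] On the total space $\T$ of $\Omega^1_X(\log X_\infty)$ there is a $G$-invariant regular function $p$, homogeneous of degree $d$ on the fibers, that vanishes on $\T_\infty=\T|_{X_\infty}$.
\item[(H3)] We have $p(du)=\phi(u)$ for a non-zero polynomial $\phi$.
\end{enumerate}
The function $p(d\log u)=\phi(u)/u^d$ vanishes along $X_\infty$, so
\begin{equation}\label{eq:degree}
\deg\phi<d.
\end{equation}

We first recall Knop's covering of the cotangent bundle~\cite[Sections~2 and~3]{Kn94}. By the local structure theorem there are a parabolic subgroup $Q=Q^uL\supseteq B$ and a $Q$-stable open subset
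\[
X_0\cong Q^u\times A\times C
\]
of $X\smallsetminus X_\infty$. Here $A$ is a torus quotient of $L$, and $C$ is a curve with trivial action and function field $\CC(u)$. Since $X$ is quasi-affine, a general element of $\mathfrak a^*\subseteq\fg^*$ has stabilizer $L$, by~\cite[Lemma~3.1]{Kn94}.

Let $f_1,\ldots,f_r$ be a basis of the characters of $A$. Let $\N\subseteq\T$ be the conormal bundle to the $Q^u$-orbits of $X_0$. We write its elements as
\begin{equation}\label{eq:form}
\xi\,du+\sum_i\lambda_i\,d\log f_i,
\end{equation}
and regard $\lambda=(\lambda_1,\ldots,\lambda_r)$ as a point of $\mathfrak a^*$. Let $\N'$ be the normalization of the closure of $\N$ in $\T$. The variety $\widehat\T=G\times^Q\N'$ is proper over $\T$ and has the same dimension.

For general $\lambda$, the moment map sends~\eqref{eq:form} into $\lambda+\mathfrak q^\perp=Q^u\lambda$. So a general point of $\widehat\T$ is determined by its image in $\T$ together with $\lambda$, and the image determines $\lambda$ up to the Weyl group. It follows that $\CC(\widehat\T)=\CC(\T)(\lambda)$ is a finite Galois extension of $\CC(\T)$. Its Galois group $\Gamma$, the little Weyl group, acts linearly on the $\lambda_i$. Hence it commutes with $G$ and with the scaling of the fibers. Set
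\[
F=\CC(\widehat\T)^G=\CC(\N)^Q=\CC(u,\xi,\lambda),\qquad F_0=F^\Gamma=\CC(\T)^G.
\]
Then $F=F_0(\lambda)$. As an element of $F$, the function $p$ is a form of degree $d$ in $(\xi,\lambda)$ over $\CC(u)$, and its coefficient of $\xi^d$ is $\phi(u)$.

The quotient $\N/Q^u=T^*(A\times C)$ is the Hamiltonian reduction of $T^*X_0$ by $Q^u$. Therefore the Poisson bracket of $F_0$ is the restriction of the bracket on $F$ given by
\[
\{\xi,u\}=1,\qquad\{\lambda_i,F\}=0.
\]
A bracket extends uniquely to a finite field extension, so $\Gamma$ preserves this one.

Let $\cS$ be the normalization of $\T$ in $\CC(\widehat\T)$. The functions $p$ and $\lambda_i$ are regular on $\cS$, the latter because they are integral over the components of the moment map.

\begin{definition}
Let $E\subset\cS$ be a $G$-stable prime divisor such that $\ord_E$ is non-trivial on $F$. Let $w$ be the restriction of $\ord_E$ to $F$, rescaled to have value group $\ZZ$. We call $w$ {\em outer} if $E$ lies over $\T_\infty$, and {\em inner} otherwise.
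\end{definition}

An element of $F$ is regular on $\cS$ if and only if all inner and outer valuations are non-negative on it.

\begin{lemma}\label{lemma:valuations}
Let $w$ be inner or outer. Put $c_x=(u-x)\xi$ for $x\in\CC$, and $c_\infty=u\xi$.
\begin{enumerate}
\item The ring $\OO_w$ is closed under the bracket. If $w$ is outer, then $w(\{f,g\})\geq w(f)+w(g)$ for all $f,g\in F$.
\item If $w$ is trivial on $\CC(u)$, then $w(\xi)\geq0$. If $w$ lies over $x\in\PP^1$, then $w(c_x)\geq0$.
\item If $w$ is inner and lies over $x\in\CC$, then $w(c_x-\ell_w)>0$ for some linear form $\ell_w$ in $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $\OO_0=\OO_w\cap F_0$ consists of the $G$-invariants of a local ring of $\T$. So $\OO_0$ and $\OO_0[\lambda]$ are closed under the bracket. By a theorem of Kaledin's~\cite{Ka09}, the normalization of a Noetherian Poisson domain of characteristic zero is closed under the bracket. The ring $\OO_w$ is a localization of the normalization of $\OO_0[\lambda]$, which proves the first assertion. The Poisson bivector of $\T$ is locally a sum of products of vector fields tangent to $\T_\infty$. In characteristic zero, such a field lifts to $\cS$ as a field that is logarithmic along each divisor over $\T_\infty$. This proves the second assertion.

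The map $\widehat\T\to\cS$ is proper and birational. So $w$ is proportional to the restriction of $w'=\ord_{E'}$, for a $Q$-stable prime divisor $E'\subset\N'$. The tautological $1$-form of $\T$ pulls back to the form~\eqref{eq:form} on $\N'$. This form therefore lies in $\Omega_{w'}^{\log}$, and it has residue zero if $w$ is inner. The $\lambda_i$ are regular, so $\xi\,du\in\Omega^{\log}_{w'}$. This gives (2), because $\xi\,du=c_x\,d\log(u-x)=c_\infty\,d\log u$. In case (3) the residue is the restriction to $E'$ of $w'(u-x)\,c_x+\sum w'(f_i)\lambda_i$, and its vanishing gives $\ell_w$.
\end{proof}

\begin{lemma}\label{lemma:inner}
Let $w$ be inner and lie over $x\in\CC$. Put $z=u-x$, $\pi=c_x-\ell_w$ and $n_w=w(z)$. Then, for finite sums with coefficients $a_{ij}\in\CC(\lambda)$,
\[
w\Big(\sum a_{ij}\pi^iz^j\Big)=\min\{i+n_wj\;|\;a_{ij}\neq0\}.
\]
In particular $w$ is determined by $x$, $\ell_w$ and $n_w$.
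\end{lemma}
\begin{proof}
Write non-zero $f,g\in F$ as units times powers of a uniformizer. The Leibniz rule and Lemma~\ref{lemma:valuations}(1) then give $w(\{f,g\}/fg)\geq-1$. Since $\{\pi,z\}=z$, we get $w(\pi)\leq1$. So $\pi$ is a uniformizer, and $t=z/\pi^{n_w}$ is a unit with $\{\pi,t\}=t$.

Let $0\neq g\in\CC(\lambda)$, and write $g=\pi^kg_0$ with $g_0$ a unit. Then
\[
0=\frac{\{g,t\}}{gt}=\frac k\pi+\frac{\{g_0,t\}}{g_0t},
\]
so $k=0$. Thus $w$ is trivial on $\CC(\lambda)$. The derivation $\{\pi,\cdot\}$ preserves $\OO_w$ and $\fm_w$. It induces a $\CC(\lambda)$-linear derivation of the residue field that does not kill the class of $t$. So this class is transcendental over $\CC(\lambda)$, and the formula follows.
\end{proof}

Call $x\in\CC$ {\em special} if the sum of the $n_w$, over all inner $w$ lying over $x$, is at least $2$. Over a non-special point $x$ there is at most one inner valuation $w$, and it has $n_w=1$. We put $\ell_x=\ell_w$ if there is one, and $\ell_x=0$ otherwise.

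\begin{lemma}\label{lemma:special}
At most one point is special, and $\ell_x=0$ for all but finitely many $x$.
\end{lemma}
\begin{proof}
Fix $x\in\CC$ and expand $p$ in powers of $z=u-x$:
\[
p=z^{-m}q(c_x,\lambda)+(\text{higher powers of }z),
\]
where $q$ is a non-zero form of degree $d$. The coefficient of $c_x^d$ in $p$ is $\phi(u)z^{-d}$, so $\ord_x\phi\geq d-m$. The expansion becomes finite after multiplying $p$ by a polynomial in $z$ with constant term $1$. If $m>0$ and $w$ is inner over $x$, then $w(p)\geq0$ and Lemma~\ref{lemma:inner} show that
\begin{equation}\label{eq:divides}
(c_x-\ell_w)^{n_wm}\ \text{ divides }\ q.
\end{equation}

Suppose $x$ is special. Then either some $n_w$ is at least $2$, or there are two inner valuations over $x$ with different forms $\ell_w$. In both cases $2m\leq d$, so $\ord_x\phi\geq d/2$. By~\eqref{eq:degree} this happens for at most one $x$.

For all but finitely many $x$, the coefficients of $p$ as a form in $(\xi,\lambda)$ are regular at $x$ and $\phi(x)\neq0$. Then $m=d$ and $q=\phi(x)c_x^d$, so~\eqref{eq:divides} gives $\ell_x=0$.
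\end{proof}

After translating $u$, we may assume that no $x\neq0$ is special. Define
\[
h=u\Big(\xi-\sum_{x\in\CC^*}\frac{\ell_x}{u-x}\Big).
\]
We have $F=\CC(u,h,\lambda)$ and $\{h,u\}=u$.

\begin{lemma}\label{lemma:outer}
There is exactly one outer valuation $w_\infty$. It is trivial on $\CC(h,\lambda)$ and satisfies $w_\infty(u)=-1$.
\end{lemma}
\begin{proof}
Since $p\in F$ vanishes on $\T_\infty$, outer valuations exist and are positive on $p$. Let $w$ be one of them and let $x\in\CC$. Bracketing $p$ with $u-x$ repeatedly, $d$ times, gives $d!\,\phi(u)$. So Lemma~\ref{lemma:valuations}(1) yields $w(\phi(u))>d\,w(u-x)$. Hence $w$ is not trivial on $\CC(u)$, and by~\eqref{eq:degree} it does not lie over $x$. Thus $w$ lies over $\infty$, and $w(h)\geq0$ by Lemma~\ref{lemma:valuations}(2).

Let $0\neq g\in\CC[\lambda]$. The polynomial $g_0=\prod_{\gamma\in\Gamma}\gamma g$ is a regular function on $\T$. Choose $a\in\CC^r$ with $g_0(a)\neq0$. The rational section $\sum a_i\,d\log f_i$ of $\T$ is defined at the generic point of $X_\infty$, and $g_0$ has the constant value $g_0(a)$ on it. So $g_0$ does not vanish on $\T_\infty$, and $w(g)=0$. Thus $w$ is trivial on $\CC(\lambda)$.

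Finally, the derivation $u^{-1}\{\cdot,u\}$ is $\CC(\lambda)$-linear, preserves $\OO_w$ and $\fm_w$, and sends $h$ to $1$. So the residue class of $h$ is transcendental over $\CC(\lambda)$. This determines $w$.
\end{proof}

\begin{theorem}\label{thm:field}
Assume {\rm(H1)--(H3)}. Then $X$ carries a $G$-invariant vector field $\theta$, tangent to $X_\infty$, such that $\theta(u)/u\in\CC(u)$ takes the value $1$ at $u=\infty$.
\end{theorem}
\begin{proof}
We claim that $h$ is regular on $\cS$. Let $w$ be inner or outer. If $w$ is trivial on $\CC(u)$, or lies over $0$ or $\infty$, then $w(h)\geq0$ by Lemma~\ref{lemma:valuations}(2). If $w$ lies over $x\in\CC^*$, then it is inner by Lemma~\ref{lemma:outer}, and $n_w=1$. So $\xi-\ell_x/(u-x)=\pi/z$ is in $\OO_w$, and again $w(h)\geq0$. This proves the claim.

Therefore
\[
\theta=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma h
\]
is a $G$-invariant regular function on $\T$, homogeneous of degree one. In other words it is a $G$-invariant vector field tangent to $X_\infty$.

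It remains to see that the average does not cancel. Let $j=w_\infty(p)>0$. In the coordinates $(u,h,\lambda)$ we have $\{h,\cdot\}=u\,\partial/\partial u$, so $\{h,p\}/p\equiv-j$ modulo $\fm_{w_\infty}$. The group $\Gamma$ fixes $p$, and it fixes $w_\infty$ by uniqueness. Hence $\{\theta,p\}/p\equiv-j$ as well.

On the other hand $\theta=\kappa h+\sum\kappa_i\lambda_i$ in $F$, where $\kappa=\theta(u)/u$ and $\kappa_i\in\CC(u)$. These coefficients are regular at $\infty$, because $w_\infty(\theta)\geq0$. By Lemma~\ref{lemma:valuations}(1) we may replace them by their values at $\infty$ when computing $\{\theta,p\}/p$ modulo $\fm_{w_\infty}$. The result is $-j\kappa(\infty)$, so $\kappa(\infty)=1$.
\end{proof}

\section{The classification of $P$-embeddings}\label{s:main}

\begin{theorem}\label{thm:main}
For any homogeneous space $Y$ of $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] Up to isomorphism, $Y$ has at most countably many $P$-embeddings.
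\item[(b)] Every $P$-embedding of $Y$ has finitely many $P$-orbits.
\item[(c)] For some $y\in Y$, the subspace $(\fb+\fp_y)^\perp$ of $\fp^*$ is zero or is spanned by a $G$-semistable vector.
\item[(d)] There is a connected linear algebraic group $\hP$ of automorphisms of $Y$, containing the image of $P$, such that $Y$ is spherical under a Levi subgroup of $\hP$ and the action of $\hP$ extends to every $P$-embedding.
\end{enumerate}
Suppose they hold. Then $P$ and $\hP$ have the same orbits in every embedding, and $X\mapsto\Fan(X)^\uparrow$ is a bijection from the isomorphism classes of $P$-embeddings of $Y$ to the strictly convex colored $\hP$-fans.

If moreover $Y$ is not $G$-spherical, one can take $\hP$ generated by the image of $P$ and a torus $\CC^*$ commuting with $G$, with the image of $G\times\CC^*$ as a Levi subgroup.
\end{theorem}
\begin{proof}
Assume (d). Then $P$-embeddings and $\hP$-embeddings are the same, with the same isomorphisms. Theorem~\ref{thm:pezzini} gives the bijection, and hence (a). Boundary divisors are $\hP$-stable because $\hP$ is connected. Every proper $P$-orbit closure is the image of a boundary divisor of another embedding, so it is $\hP$-stable too. Thus the orbits agree.

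Suppose an embedding $X$ has infinitely many orbits. A minimal closed $P$-stable subset with this property is irreducible and has no dense orbit, so it has uncountably many orbits. Their closures are the centers of uncountably many valuations of boundary divisors. Each embedding has only finitely many boundary divisors. So (a) implies (b). Proposition~\ref{prop:necessary} says that (b) implies (c).

We now assume (c) and prove (d). If $Y$ is $G$-spherical, take the image of $P$. Otherwise $Y$ has complexity one, say $\CC(Y)^B=\CC(u)$. Choose $p\in S^d(\fp)^G$, with $d>0$, not vanishing on the line $(\fb+\fp_y)^\perp$. These lines form a line bundle near $y$, so $p$ does not vanish on a general one. Regard $p$ as a function on covectors, through the action. Then $p(du)=\phi(u)$ is a non-zero element of $\CC(u)$.

In the decomposition $S(\fp)=S(\fg)\oplus\fp^uS(\fp)$, the first component of $p$ vanishes on $\fb^\perp$, because elements of $\fb^\perp$ restrict to nilpotent elements of $\fg^*$. So we may assume $p\in\fp^uS(\fp)$.

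Let $X$ and $X_\infty$ be as in Lemma~\ref{lemma:divisor}, and put $v_\infty=\ord_{X_\infty}$. We have $p(d\log(u-x))=\phi(u)/(u-x)^d$. So Lemma~\ref{lemma:basic}(2) gives
\begin{equation}\label{eq:page}
v(\phi(u))\geq d\,v(u-x)
\end{equation}
for all $P$-invariant valuations $v$ and all $x\in\CC$. The inequality is strict for $v_\infty$, because the elements of $\fp^u$ vanish on $X_\infty$ as sections of the logarithmic tangent bundle. Hence $v_\infty$ is not trivial on $\CC(u)$, and we choose the generator $u$ so that $v_\infty(u)<0$.

For each $x\in\CC$ the function $u-x$ vanishes along some prime divisor of $X$, and $p(du)$ is regular along that divisor. So $\phi$ is a polynomial. The strict inequality for $v_\infty$ gives $\deg\phi<d$. Now~\eqref{eq:page} shows:
\begin{equation}\label{eq:onepage}
\text{no $P$-invariant valuation lies over a point of $\CC$.}
\end{equation}

Let $\widetilde X$ be the complement of the zero section in a $P$-linearized ample line bundle on $X$. It is smooth and quasi-affine, and $G\times\CC^*$ acts on it. The group $P^u$ acts trivially on the inverse image of $X_\infty$ and on its normal bundle. So (H1)--(H3) hold for $\widetilde X$, the group $G\times\CC^*$, and the function defined by $p$. The vector field of Theorem~\ref{thm:field} is invariant under scaling. It descends to a $G$-invariant vector field $\theta$ on $X$, tangent to $X_\infty$, with $(\theta(u)/u)(\infty)=1$.

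The group $\Aut^\circ(X)$ is linear, since $X$ is unirational. Let $R$ be the identity component of the subgroup that commutes with $G$ and preserves $X_\infty$. It acts on $\CC(u)$ fixing $\infty$, that is, by affine substitutions in $u$. The linear part is a character of $R$, which is non-trivial because $\theta\in\mathfrak r$. Choose a subtorus $\CC^*\subseteq R$ on which this character is non-trivial. Then $\CC(X)^{B\times\CC^*}=\CC$, so $X$ is spherical under $G\times\CC^*$. Let $\hP\subseteq\Aut^\circ(X)$ be generated by this torus and the image of $P$.

We claim that $\hP$ fixes every $P$-invariant valuation $v$. Let $g\in R$ and $f\in\CC(X)^{(B)}$. The function $gf/f$ lies in $\CC(u)$, and it has order zero at $\infty$ because $g$ fixes $v_\infty$. By~\eqref{eq:onepage} we get $v(gf)=v(f)$. So the $G$-invariant valuations $v$ and $v\circ g$ agree on $B$-eigenfunctions and are equal. This proves the claim.

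Taking centers, we see that $\hP$ preserves the components of $X\smallsetminus Y$, so it acts on $Y$. By Lemma~\ref{lemma:basic}(3) it acts on every complete $P$-embedding. There it preserves all closed $P$-stable subvarieties, again because they are centers. So it acts on every $P$-embedding.

Finally, $\hP$ and $G\times\CC^*$ have the same image in the automorphism group of the normal bundle of $X_\infty$. The kernel of this action of $\hP$ is unipotent, because a semisimple automorphism of $X$ fixing a point and its tangent space is trivial. So the image of $G\times\CC^*$ is a Levi subgroup of $\hP$. This proves (d) and the last assertion.
\end{proof}

\begin{example}\label{ex:euclid}
Let $P=\mathrm{SO}(n)\ltimes\CC^n$ act on $Y=\CC^n$, with $n\geq3$. The quadratic form $u=\sum x_i^2$ generates $\CC(Y)^B$, so $Y$ is not $G$-spherical. The invariant $p=\sum\partial_i^2$ satisfies $p(du)=4u$, so (c) holds. The extra torus is the group of homotheties.

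Let $l$ be a linear $B$-eigenfunction, and use the coordinates $(v(l),v(u))$ on $N(Y)=\QQ^2$. The blow-up of $\PP^n$ along the quadric at infinity is complete and $\hP$-toroidal in the sense of~\cite{Pe26}. Its two boundary divisors give the generators $(-1,-2)$ and $(-1,-1)$ of $V_{\hP}$.
\end{example}

\begin{example}
Let $K\subseteq G$ be any spherical subgroup and $\psi\colon K\to\CC$ a non-zero additive character. Then $Y=G/\ker\psi$ is homogeneous under $P=G\times\CC$. This includes the Whittaker-type inductions of~\cite[Section~2.6]{SV17}. Since $B\times\CC$ has an open orbit, a generator of $\fp^u$ is a $G$-invariant linear function that is injective on $(\fb+\fp_y)^\perp$ for general $y$. So (c) always holds. In particular $G/\ker\psi$ is spherical under $G$ or under $G\times\CC^*$.
\end{example}

\begin{example}\label{ex:notnormal}
Let $G=(\CC^*)^2$ act on $Y=\CC^3$ so that the coordinates $x,y,z$ have weights $(1,0)$, $(0,1)$, $(2,2)$. Let $\fp^u$ be spanned by
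\[
\partial_x+xy^2\partial_z,\qquad\partial_y,\qquad xy\,\partial_z,\qquad x^i\partial_z,\ y^i\partial_z\quad(0\leq i\leq4).
\]
Here $u=z/(x^2y^2)$. The invariant $p=(x^4\partial_z)(y^4\partial_z)$ satisfies $p(du)=1$, so (c) holds.

Modulo $G$, an automorphism of $Y$ commuting with $G$ fixes $x$ and $y$ and sends $z$ to $az+bx^2y^2$. If it normalizes $P$, it preserves the weight spaces $\CC\partial_y$ and $\CC(\partial_x+xy^2\partial_z)$ of $\fp$. This forces $b=0$ and $a=1$. So the torus of Theorem~\ref{thm:main} cannot be chosen to normalize $P$.
\end{example}

\section{Recovering the colored fan}\label{s:fan}

In this section $Y$ is $G$-spherical. After replacing $P$ by $\hP$, this covers all the spaces of Theorem~\ref{thm:main}. Let $\Div$ be the finite set of $B$-stable prime divisors of $Y$, including the $G$-stable ones.

Passing to a finite cover of $P$, we may assume that each $\OO_Y(D)$ is $P$-linearized. Its canonical section $s_D$ is a $B$-eigenvector. If $v$ is any valuation and $s,s'$ are non-zero sections of a linearized line bundle, then for general $g\in P$ the number $v(gs/s')$ is the minimum of $v(\,\cdot\,/s')$ on the $P$-module generated by $s$. Therefore
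\[
\overline v(f)=v(gf)\qquad(g\in P\text{ general})
\]
defines a $P$-invariant valuation. This construction is due to Sumihiro~\cite{Su74}. We show that on $V_G$ it is combinatorial.

\begin{proposition}\label{prop:retraction}
For each $v\in V_G$, the polyhedron
\[
\Pi(v)=\Big\{a\in\QQ_{\geq0}^{\Div}\;\Big|\;v-\sum_Da_D\rho(D)\in V_P\Big\}
\]
has a least element $a(v)$ for the coordinatewise order. We have $\overline v=v-\sum a_D(v)\rho(D)$, and $a_D(v)=v(s_D/gs_D)$ for general $g\in P$.
\end{proposition}
\begin{proof}
Let $M_D$ be the $P$-module generated by $s_D$. For general $g$, put
\[
a_D=v(s_D/gs_D)=\max\{v(s_D/s)\;|\;0\neq s\in M_D\}\geq0.
\]
A function $f\in\CC(Y)^{(B)}$ is the product of $\prod s_D^{\ord_Df}$ and a nowhere vanishing section. That section is a $P$-eigenvector, since invertible functions on $P$ are multiples of characters. So $v(f/gf)=\sum a_D\ord_Df$. This means $\overline v=v-\sum a_D\rho(D)$, and hence $a\in\Pi(v)$.

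Let $a'\in\Pi(v)$, put $v'=v-\sum a'_E\rho(E)$, and fix $D$. The $G$-module $M_D$ is generated by $B$-eigenvectors. By Lemma~\ref{lemma:basic}(1) applied to $G$, the maximum above is attained at a $B$-eigenvector $s$. Let $f=s_D/s$. The same lemma applied to $P$ gives $v'(f)\leq0$. Moreover $\ord_Df\leq1$, and $\ord_Ef\leq0$ for $E\neq D$. Therefore
\[
a_D=v(f)=v'(f)+\sum_Ea'_E\ord_Ef\leq a'_D.\qedhere
\]
\end{proof}

\begin{definition}
For $v\in V_G$ put $J(v)=\{D\in\Div\;|\;a_D(v)>0\}$. For a colored $P$-fan $\mathscr E$, let $\mathscr E^\downarrow$ be the set of pairs
\[
\Big(\Cone+\sum_{D\in J(v)}\QQ_{\geq0}\,\rho(D),\ \ \Col\cup(J(v)\cap\Delta)\Big),
\]
where $(\Cone,\Col)\in\mathscr E$ and $v\in V_G$ satisfy $\overline v\in\Cone^\circ$.
\end{definition}

\begin{theorem}\label{thm:fan}
Every $P$-embedding $X$ of $Y$ satisfies $\Fan(X)=(\Fan(X)^\uparrow)^\downarrow$.
\end{theorem}
\begin{proof}
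Let $v\in V_G$. Its center in a $P$-equivariant normal completion of $X$ is the closure of a $G$-orbit $W$. Put $Z=PW$. If $f$ is regular at the generic point of $Z$, then for general $g\in P$ the function $gf$ is regular at the generic point of $W$. It vanishes on $W$ exactly when $f$ vanishes on $Z$. So $\overline v$ has center $\overline Z$. Consequently $W\subseteq X$ if and only if $\overline v\in\Cone^\circ$ for some $(\Cone,\Col)\in\Fan(X)^\uparrow$. In that case $(\Cone,\Col)$ is the colored cone of the dense $G$-orbit of $Z$.

Every $G$-orbit arises from some $v$. So it remains to show that the $B$-stable prime divisors containing $W$ are those containing $Z$, together with the closures of the elements of $J(v)$. A boundary divisor contains $W$ if and only if it contains $Z$. Let $D\in\Div$ with $\overline D\not\supseteq Z$. By Lemma~\ref{lemma:basic}(1), the divisor of $s_D/gs_D$ on $X$ is $\overline D-g\overline D$. For general $g$ we have $g\overline D\not\supseteq W$. So this function is regular at the generic point of $W$, and vanishes there if and only if $\overline D\supseteq W$. By Proposition~\ref{prop:retraction}, it vanishes there if and only if $a_D(v)>0$.
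\end{proof}

\begin{corollary}
A strictly convex colored fan $\Fan$ in $N(Y)$ is the colored fan of a $P$-embedding of $Y$ if and only if $\Fan=(\Fan^\uparrow)^\downarrow$. If the cones of $\Fan$ cover $V_G$, this holds if and only if $\Fan\supseteq\Fan(Y)$ and each ray $(\QQ_{\geq0}v,\varnothing)$ in $\Fan\smallsetminus\Fan(Y)$ has $v\in V_P$.
\end{corollary}
\begin{proof}
The collection $\Fan^\uparrow$ is a strictly convex colored $P$-fan, so the first assertion follows from Theorems~\ref{thm:pezzini} and~\ref{thm:fan}. In the second, $\Fan$ defines a complete spherical $G$-variety. The conditions say that it contains $Y$, and that the prime divisors outside $Y$ have $P$-invariant valuations. They are clearly necessary, and they are sufficient by Lemma~\ref{lemma:basic}(3).
\end{proof}

\begin{example}
In Example~\ref{ex:euclid} the elements of $\Div$ are the color $\{l=0\}$ and the cone $\{u=0\}$, with images $(1,0)$ and $(0,1)$. The valuation cone of the Levi subgroup is $\{(s,t)\;|\;t\geq2s\}$, and the retraction is
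\[
\overline{(s,t)}=(\min\{s,0\},\,\min\{s,t,0\}).
\]
For $v=(-1,0)$ we get $\overline v=(-1,-1)$ and $a(v)=(0,1)$. So any embedding having $(-1,-1)$ as a boundary divisor also has the uncolored cone spanned by $(-1,-1)$ and $(0,1)$ in its colored fan.
\end{example}

\end{document}
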